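\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\cell}{cell}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\uX}{\underline X}

\begin{document}
\title{Sample compression schemes for balls in minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The balls of a $K_t$-minor-free graph have VC-dimension at most $t-1$. We show that they admit a labeled sample compression scheme which keeps at most $8(t-1)$ vertices of the sample and $O(t\log t)$ bits. The number of vertices is optimal up to a constant factor. The best previous bound was quadratic in $t$.

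We also construct proper schemes, whose reconstructor returns a ball. They keep $O(t)$ vertices and $O(t)$ bits for graphs of treewidth or cliquewidth $t$, three vertices and a bounded number of bits for planar graphs, and $O(t^4)$ vertices and $O(t^4\log t)$ bits for $K_t$-minor-free graphs. The first bound is optimal up to a constant factor, the number of vertices in the second is optimal, and the third replaces an exponential bound.
\end{abstract}

\maketitle

\section{Introduction}

A sample compression scheme, in the sense of Littlestone and Warmuth~\cite{LW}, replaces a labeled sample by a few of its elements, from which all the labels can be recovered. For the balls of a graph $G=(V,E)$, a sample is a pair $X=(X^+,X^-)$ of vertex sets such that some ball contains $X^+$ and avoids $X^-$. A compressor $\alpha$ keeps a few vertices of $X$ and a little side information. From these, a reconstructor $\beta$ must produce a set containing $X^+$ and avoiding $X^-$. The scheme is proper if this set is always a ball. Floyd and Warmuth~\cite{FW} conjectured that every set family of VC-dimension $d$ has a scheme of size $O(d)$.

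Chalopin, Chepoi, Mc~Inerney, Ratel, and Vax\`es~\cite{CCMRV} began the study of this conjecture for balls in graphs. They gave proper schemes of constant size for trees, trees of cycles, interval graphs, cube-free median graphs, and the unit balls of planar graphs. In this paper we treat balls of arbitrary radius in all graphs that exclude a minor. As in~\cite{CCMRV}, the \emph{size} of a scheme is the length of the vector of sample vertices returned by $\alpha$. We also consider the \emph{total size} used in~\cite{BHMR,MY}, for which the kept vertices are unordered and every bit of side information is counted.

\subsection*{VC-dimension of balls}
The balls of a $K_t$-minor-free graph have VC-dimension at most $t-1$, as shown in~\cite{CEV} for a fixed radius and in~\cite{BT} for all radii. Their dual VC-dimension obeys the same bound~\cite[Theorem~18]{BDF}. The conjecture therefore predicts schemes of size $O(t)$. The theorem of Moran and Yehudayoff~\cite{MY} gives size $O(t^2)$ and total size $O(t^2\log t)$.

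\subsection*{Our results}
Our main result (Theorem~\ref{thm:minor}) is a scheme of size $O(t)$ and total size $O(t\log t)$ for the balls of any $K_t$-minor-free graph. It keeps at most $8(t-1)$ vertices, and $t-3$ vertices may be necessary (Example~\ref{ex:lower}). This answers Question~1 of Bourneuf, Hodor, Micek, and Rambaud~\cite{BHMR}, who asked for total size $\widetilde O(t)$. The reconstructor returns a union of balls.

We also obtain three results on proper schemes. For graphs of treewidth or cliquewidth at most $t$, we obtain total size $O(t)$ (Theorem~\ref{thm:width}). This removes the logarithmic factor from the two main theorems of~\cite{BHMR}, as asked there, and matches their lower bound. For planar graphs, we obtain size $4$, with at most three non-empty coordinates (Theorem~\ref{thm:planar}). For $K_t$-minor-free graphs, we obtain size $O(t^4)$ (Theorem~\ref{thm:proper}), where the previous bound was $2^{O(t)}$. The first and third results hold for every subfamily of balls, for instance the balls of a given radius. We do not obtain a scheme for all $K_t$-minor-free graphs that is both proper and of linear size.

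\subsection*{Related work}
The closest work is~\cite{BHMR}. It gives proper schemes of size $O(t)$ and total size $O(t\log t)$ for treewidth and cliquewidth $t$, and of total size $O(r\log r)$ for balls of radius at most $r$ in planar graphs. For arbitrary classes of VC-dimension $d$, Cai et al.~\cite{Cai} obtained improper schemes of total size $O(d^2\log^2 d)$, and Chernikov~\cite{Che} obtained proper schemes of total size $2^{O(d)}$. In particular, the existence of proper schemes of some bounded size for planar and minor-free graphs, asked in~\cite{CCMRV,BHMR}, follows from~\cite{Che}. Proper schemes for general classes can require exponential size~\cite{Exp}. Theorem~\ref{thm:proper} refines Chernikov's method and uses one of his lemmas. The other three theorems are proved directly.

\section{Definitions}

\subsection*{Concept classes and sample compression schemes}
Let $V$ be a finite set and $\cC\subseteq 2^V$ a non-empty family of \emph{concepts}. For $S\subseteq V$, let $\cC|_S=\{B\cap S:B\in\cC\}$ be the set of \emph{traces} on $S$. The \emph{VC-dimension} of $\cC$ is the largest size of a set $S$ with $\cC|_S=2^S$. The \emph{dual VC-dimension} is the VC-dimension of the family of sets $\{B\in\cC:x\in B\}$, $x\in V$. A set $B$ \emph{realizes} $X=(X^+,X^-)$ if $X^+\subseteq B$ and $X^-\cap B=\varnothing$. A \emph{sample} is a pair $X$ realized by a concept, and $\uX=X^+\cup X^-$ is its support.

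A \emph{$(k,b)$-labeled sample compression scheme}, or \emph{$(k,b)$-LSCS}, is a pair of maps $(\alpha,\beta)$ such that, for every sample $X$, the message $\alpha(X)$ consists of a set of at most $k$ labeled vertices of $X$ and a string of at most $b$ bits, and $\beta(\alpha(X))\subseteq V$ realizes $X$. Its \emph{total size} is $k+b$. In an \emph{LSCS of size $k$}, the message is instead a vector with $k$ coordinates, each of which is a labeled vertex of $X$ or the empty symbol $*$. Repetitions are allowed. A scheme is \emph{proper} if $\beta$ takes its values in $\cC$.

For $k\ge 2$, a $(k,O(k\log k))$-LSCS yields an LSCS of size $O(k)$, and properness is preserved. Indeed, a sample with fewer than $k$ vertices is sent entirely. Otherwise, we list $k$ distinct vertices of the sample, use them as an alphabet, and write the bit string with $O(k)$ letters.

Both maps know the graph, and all arbitrary choices that they share are made by rules fixed in advance. Pointing to one of $k$ kept vertices costs $O(\log k)$ bits, and specifying a subset of them costs $k$ bits.

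\subsection*{Graphs}
Graphs are finite, simple, and connected, with distance $d(\cdot,\cdot)$. We set $B_r(c)=\{x:d(c,x)\le r\}$ and denote by $\B(G)$ the family of all such balls with $r\ge0$. In a rooted tree $T$, every vertex is its own ancestor and descendant, and $T[x]$ is the subtree of descendants of $x$. We identify subtrees with their vertex sets. Two disjoint vertex sets are \emph{adjacent} if an edge joins them.

\section{Graphs of bounded treewidth or cliquewidth}

A \emph{channel} of $G$ is a pair $(f,g)$ of functions $V\to\mathbb Z$ such that $d(u,x)\le f(u)+g(x)$ for all $u,x\in V$. A list of channels is \emph{exact} for $(U,U')$ if, for all $u\in U$ and $x\in U'$, equality holds for one of them. A \emph{decomposition of width $w$} is a rooted binary tree with leaf set $V$, together with an exact list of at most $w$ channels for each ordered bipartition of $V$ defined by an edge of the tree.

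If $G$ has treewidth at most $t$, then it has a decomposition of width $t+1$. Take a binary tree-decomposition in which every vertex has its own leaf, and use $f=g=d(\cdot,\sigma)$ for the vertices $\sigma$ of each adhesion set. If $G$ has cliquewidth at most $t$, then the tree of a $t$-expression gives a decomposition of width $t$. Indeed, the vertices below a node split into at most $t$ classes, and all vertices of a class $L$ have the same set $N$ of neighbors among the remaining vertices. When $N\neq\varnothing$, use the channel $(d(\cdot,L),1+d(N,\cdot))$, and exchange the two functions for the reverse bipartition.

The next lemma is the localization by lowest common ancestors used in~\cite{BHMR}.

\begin{lemma}\label{lem:lca}
Fix a decomposition of width $w\ge1$. For every non-empty $S\subseteq V$ and every $c\in V$, a sequence of at most four vertices of $S$ and $O(1)$ bits determine a set $R\ni c$ and a list of at most $2w$ channels that is exact for $(R,S)$.
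\end{lemma}

\begin{proof}
If $c\in S$, take $R=\{c\}$ and $f=g=d(c,\cdot)$. Otherwise, let $L$ be the set of lowest common ancestors of pairs of (possibly equal) leaves of $S$. Let $a$ be the lowest ancestor of $c$ in $L$, and $a'$ its child towards $c$. If $a$ does not exist, let $a'$ be the root. If $S$ has leaves below $a'$, let $b\in L$ be their lowest common ancestor. By the choice of $a$, the node $b$ is not an ancestor of $c$. Let $R$ consist of the leaves below $a'$ and not below $b$. Every leaf of $S$ is separated from $R$ by the edge above $a'$ or the edge above $b$, and we take the channels of these edges. Each of $a,b$ is determined by two leaves of $S$, and one bit determines $a'$ from $a$.
\end{proof}

Recording which kept vertex belongs to which channel would cost $\Theta(w\log w)$ bits. We avoid this by a minimality argument, in the spirit of Scarf's primitive sets~\cite{Sca}. Let $\B\subseteq\B(G)$ be any non-empty family of balls.

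\subsection*{The compressor $\alpha(X)$}
The empty sample gets a special message. Otherwise, let $B_r(c)\in\B$ realize $X$. Apply Lemma~\ref{lem:lca} to $\uX$ and $c$, obtaining $R$ and channels $(f_i,g_i)$, $1\le i\le m$. The sets $\{x:g_i(x)\le r-f_i(c)\}$ lie in $B_r(c)$ and cover $X^+$. Choose $I\subseteq\{1,\dots,m\}$ and integers $\rho_i\le r-f_i(c)$, $i\in I$, such that
\[
X^+\subseteq J:=\bigcup_{i\in I}\{x:g_i(x)\le\rho_i\},
\]
minimizing first $|I|$ and then $\sum_i\rho_i$. Since no $\rho_i$ can be decreased, for each $i\in I$ there is $x_i\in X^+$ with
\begin{equation}\label{eq:private}
g_i(x_i)=\rho_i\quad\text{and}\quad g_j(x_i)>\rho_j\ \text{ for all } j\in I\setminus\{i\}.
\end{equation}
If $X^-\ne\varnothing$, let $y_i$ minimize $g_i$ on $X^-$, for $1\le i\le m$. The message consists of the data of Lemma~\ref{lem:lca}, the set $I$, and the unordered sets $Y^+=\{x_i:i\in I\}$ and $Y^-=\{y_1,\dots,y_m\}$ (empty if $X^-$ is).

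\subsection*{The reconstructor $\beta(Y)$}
For the empty sample, return any member of $\B$. Otherwise, compute $R$ and the channels. By~\eqref{eq:private}, $\rho_i=\min_{x\in Y^+}g_i(x)$ for $i\in I$, so $J$ can be computed. Return any ball of $\B$ that has a center in $R$, contains $J$, and avoids $Y^-$.

\begin{theorem}\label{thm:width}
If $G$ has treewidth or cliquewidth at most $t$, then every non-empty $\B\subseteq\B(G)$ has a proper $(4t+8,\,2t+O(\log(t+2)))$-LSCS.
\end{theorem}

\begin{proof}
The ball $B_r(c)$ meets the requirements of $\beta$, so some ball $B_{r'}(c')$ with $c'\in R$ is returned. It contains $J\supseteq X^+$. If it contained $y\in X^-$, then for some $i$ we would have
\[
r'\ge d(c',y)=f_i(c')+g_i(y)\ge f_i(c')+g_i(y_i)\ge d(c',y_i),
\]
although the ball avoids $Y^-$. We keep at most $2m+4$ vertices, and $m\le 2t+2$. The set $I$ costs $m$ bits. Pointing to the four vertices of Lemma~\ref{lem:lca}, and saying whether they belong to $Y^+\cup Y^-$, costs $O(\log(t+2))$ bits.
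\end{proof}

\section{Planar graphs}

Let $G$ be a plane graph. We use the description of bisectors as dual cycles, which is standard for Voronoi diagrams in planar graphs (see~\cite{Cab}). Fix distinct vertices $x_0,x_1$ and $\delta\in\{0,1\}$. Set
\[
g(v)=d(v,x_0)-d(v,x_1),\qquad U_0=\{v:g(v)<\delta\},\qquad U_1=V\setminus U_0.
\]
Then $x_i\in U_i$. The function $g$ does not increase along a shortest path towards $x_0$ and does not decrease along one towards $x_1$. Thus, all shortest paths from a vertex of $U_i$ to $x_i$ stay in $U_i$, and both sets are connected. The edges between them therefore form a cycle of the dual graph, which orders them circularly.

A \emph{candidate} is an edge $uv$ with $u\in U_0$, $g(v)=\delta$, and $d(u,x_0)=d(v,x_0)-1$. Its \emph{ball} is $B_{d(v,x_0)}(v)$.

\begin{lemma}\label{lem:interval}
For every vertex $x$, the candidates whose balls contain $x$ are consecutive in the circular order of the candidates.
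\end{lemma}

\begin{proof}
Otherwise, there are candidates $e_i=u_iv_i$, $1\le i\le 4$, in this circular order, such that $x$ lies in the balls of $e_1,e_3$ and not in those of $e_2,e_4$. Let
\[
f(y)=\min\{d(y,x_0),\,d(y,x_1)+\delta\},\qquad D=\{y:d(y,x)\le f(y)\}.
\]
Since $f$ changes by at most one along an edge, $D$ contains all shortest paths from its vertices to $x$. So $D$ is connected. The two terms defining $f(v_i)$ are equal, and $v_1,v_3\in D$.

For $i\in\{2,4\}$, no shortest path from $v_i$ to $x_0$ or $x_1$ contains a vertex $y\in D$, since otherwise $d(v_i,x)\le d(v_i,y)+f(y)\le f(v_i)$. Hence, $u_2,u_4$ are connected in $U_0\setminus D$, and $v_2,v_4$ are connected in $U_1\setminus D$. We obtain a cycle $\Gamma$ of $G-D$ whose only edges between $U_0$ and $U_1$ are $e_2$ and $e_4$. The dual cycle crosses $\Gamma$ exactly at these two edges, so $e_1$ and $e_3$ lie on different sides of $\Gamma$. Then $\Gamma$ separates $v_1$ from $v_3$, contrary to the connectivity of $D$.
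\end{proof}

\begin{lemma}\label{lem:tie}
If $X$ is a sample for $\B(G)$ with $|X^+|\ge2$, then, for some distinct $x_0,x_1\in X^+$ and some $\delta\in\{0,1\}$, the ball of a candidate realizes $X$.
\end{lemma}

\begin{proof}
Let $B_r(v)$ realize $X$ with $r$ minimum. Then $r\ge1$, and $d(v,x_0)=r$ for some $x_0\in X^+$. Let $u$ be a neighbor of $v$ with $d(u,x_0)=r-1$. The ball $B_{r-1}(u)\subseteq B_r(v)$ avoids $X^-$, so it misses some $x_1\in X^+$. Then $x_1\neq x_0$, $g(u)<0$, and $d(v,x_1)\in\{r-1,r\}$. Thus, $uv$ is a candidate for $\delta=g(v)$.
\end{proof}

\subsection*{The compressor $\alpha(X)$}
Fix a circular order on $V$.
\begin{itemize}
\item[(C1)] If $X^+=\varnothing$, return $(*,*,*,y)$, where $y\in X^-$ has its successor outside $X^-$, or $y=*$ if $X^-=\varnothing$.
\item[(C2)] If $X^+=\{x\}$, return $(x,*,*,*)$.
\item[(C3)] Otherwise, take $x_0,x_1,\delta$ from Lemma~\ref{lem:tie}. If the balls of all candidates realize $X$, set $x_2=*$. If not, choose a candidate $e$ whose ball realizes $X$ while the ball of its predecessor does not, and let $x_2\in\uX$ be mislabeled by the latter ball. Return $(x_0,x_1,x_2,*)$ if $\delta=0$, and $(*,x_0,x_1,x_2)$ if $\delta=1$.
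\end{itemize}

\subsection*{The reconstructor $\beta(Y)$}
The first two coordinates determine the case and $\delta$.
\begin{itemize}
\item[(R1)] Return the ball of radius $0$ at the successor of $y$, or any ball if $y=*$.
\item[(R2)] Return $B_0(x)$.
\item[(R3)] If $x_2=*$, return the ball of any candidate. Otherwise, return the ball of a candidate that labels $x_2$ correctly while the ball of its predecessor does not.
\end{itemize}

\begin{theorem}\label{thm:planar}
For every planar graph $G$, the pair $(\alpha,\beta)$ is a proper LSCS of size $4$ for $\B(G)$, which keeps at most three vertices.
\end{theorem}

\begin{proof}
Only (R3) with $x_2\ne *$ needs an argument. By Lemma~\ref{lem:interval}, the candidates whose balls label $x_2$ correctly form a circular interval. Its first element is $e$, so $\beta$ returns the ball of $e$.
\end{proof}

\begin{remark}
Two vertices and a bounded number of bits do not suffice. Euclidean disks cut $\Omega(m^3)$ subsets out of $m$ points in general position. For each subset, take a disk with none of the points on its boundary, and join its center to all the points by segments. Turn crossings into vertices, and replace each edge of length $\ell$ by a path with $\lceil N\ell\rceil$ edges. For large $N$, the balls of this planar graph have $\Omega(m^3)$ traces on the $m$ points, whereas there would be only $O(m^2)$ messages.
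\end{remark}

\section{Minor-free graphs}

In this section, $G$ has no $K_t$ minor, $t\ge3$, and $k=t-1$. Contracting $k-1$ edges of a perfect matching of $K_{k,k}$ gives $K_t$, so $G$ has no $K_{k,k}$ minor.

\subsection{LSCS of linear size}

Let $z$ be the center of a ball realizing $X$, and let $s$ be a vertex of $X^-$ nearest to $z$. We will describe a set $R\ni z$ at all of whose vertices $s$ is a nearest negative vertex. The union of the largest balls centered in $R$ and avoiding $s$ then realizes $X$.

As in~\cite{CEV,BT}, minors arise from disjoint unions of shortest paths. Here, fewer than $k$ disjoint connected sets can be adjacent to the same $k$ Voronoi cells, so $k$ negative vertices can designate a place in the graph. This yields $R$ unless we meet a vertex at which the shortest-path tree of $s$ has many relevant branches. We then delete that vertex, redistribute its branches among the other cells, and repeat. There are at most $k$ repetitions, and a single set of $k$ negative vertices designates all the deleted vertices.

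\subsection*{Voronoi systems}
Let $H$ be a connected subgraph of $G$. A \emph{Voronoi system} $\cV$ on $H$ consists of a finite set of \emph{sites}, a linear order $<_x$ on the sites for each $x\in V(H)$, and a rooted spanning tree $T_y$ of $H$ for each site $y$, such that
\begin{equation}\tag{V}\label{eq:V}
\text{if $p$ is the parent of $x$ in $T_y$ and $y'<_p y$, then $y'<_x y$.}
\end{equation}
For a set $A$ of sites and $y\in A$, the \emph{cell} $\cell_A(y)$ is the set of vertices $x$ at which $y$ is the $<_x$-least element of $A$. These cells partition $V(H)$. By~\eqref{eq:V}, $\cell_A(y)$ is closed under taking ancestors in $T_y$, so it is connected or empty. Removing other sites from $A$ can only enlarge it.

The \emph{metric system} of $G$ has site set $V$. The order $<_x$ compares distances to $x$, with ties broken by one fixed order on $V$, and $T_y$ is a breadth-first search tree rooted at $y$. Condition~\eqref{eq:V} follows from $d(x,y)=d(p,y)+1$ and $d(x,y')\le d(p,y')+1$.

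An \emph{instance} is a triple $(\cV,A,z)$, where $A$ is a non-empty set of sites and $z\in V(H)$. Let $s\in A$ be the site with $z\in C:=\cell_A(s)$. A \emph{solution} is a set $R$ with $z\in R\subseteq C$. We want to describe $s$ and a solution to someone who knows only $\cV$.

Fix an instance and put $T=T_s$. For a site $y\ne s$, let $W_y=\{x:y<_x s\}$, and write $W(Q)=\bigcup_{y\in Q}W_y$. The set $W_y$ is closed under taking ancestors in $T_y$ and descendants in $T$. Moreover, $C=V(H)\setminus W(A\setminus\{s\})$. We say that $y$ \emph{hits} a set if $W_y$ meets it. For $D\subseteq C$, let
\[
\partial D=\{y\in A\setminus\{s\}:\cell_A(y)\text{ is adjacent to }D\}.
\]
Considering the site whose cell contains $q$, we see that
\begin{equation}\label{eq:boundary}
\text{if $q\notin C$ has its $T$-parent in $D\subseteq C$, then $T[q]\subseteq W_y$ for some $y\in\partial D$.}
\end{equation}

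Suppose that $|\partial C|\ge k$. We then define the following objects.
\begin{itemize}
\item The \emph{pivot} $v$ is the lowest ancestor of $z$ in $T$ with $|\partial(T[v]\cap C)|\ge k$. Note that $v\in C$.
\item If $v\ne z$, let $w$ be the child of $v$ towards $z$, and set $O=T[w]\cap C$ and $P=\partial O$. By~\eqref{eq:boundary}, $O=T[w]\setminus W(P)$. If $v=z$, set $P=\varnothing$. In both cases, $|P|<k$.
\item The \emph{pruned tree} is $\widehat T=T-W(P)$. It contains $C$. The \emph{branches at} a vertex $x$ of $\widehat T$ are the trees $\widehat T[x']$, where $x'$ is a child of $x$ in $\widehat T$. A branch is \emph{clean} if it lies in $C$, and \emph{dirty} otherwise. If $v\ne z$, then $O$ is a clean branch at $v$.
\item The sites of $A\setminus\{s\}$ hit exactly the dirty branches, and those of $P$ hit no branch. Let $M\subseteq A\setminus(P\cup\{s\})$ be an inclusion-minimal set hitting all dirty branches at $v$.
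\end{itemize}
The instance is \emph{easy} if $|\partial C|<k$, or if $|\partial C|\ge k$ and $|M|<k$.

\begin{lemma}\label{lem:pierce}
For every set $Q$ of $k$ sites other than $s$, there is a set $\pi(Q)$ of fewer than $k$ vertices, depending only on $\cV$, $s$, and $Q$, which meets every subtree $D$ of $T$ with $D\subseteq C$ and $Q\subseteq\partial D$.
\end{lemma}

\begin{proof}
Consider the subtrees of $T$ that lie in $\cell_{Q\cup\{s\}}(s)$ and are adjacent to $\cell_{Q\cup\{s\}}(y)$ for every $y\in Q$. This family depends only on $\cV,s,Q$, and contains every $D$ in the statement. It has no $k$ disjoint members, since they would form a $K_{k,k}$ minor with the cells of the sites of $Q$. For subtrees of a tree, the minimum size of a transversal equals the maximum number of disjoint members.
\end{proof}

\begin{lemma}\label{lem:easy}
For an easy instance, $s$ and a solution can be described by at most $5k$ sites of $A$ and $O(k)$ bits.
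\end{lemma}

\begin{proof}
If $|\partial C|<k$, send $s$ and $\partial C$. By~\eqref{eq:boundary}, $C=V(H)\setminus W(\partial C)$.

Otherwise, send $s$, $P$, and $M$. Choose a $k$-set $Q\subseteq\partial(T[v]\cap C)$ and a vertex $p\in\pi(Q)\cap T[v]\cap C$. Send $Q$ and the index of $p$ in $\pi(Q)$. This determines the path $p_0,\dots,p_m=p$ of $T$ from the root to $p$. The path lies in $C$ and contains $v$. A \emph{side branch} at $p_i$ is a branch at $p_i$ disjoint from this path. Let $D_i$ consist of $p_i$ and the vertices of $C$ in the side branches at $p_i$. Any union of consecutive sets $D_i$ is a subtree of $T$. By~\eqref{eq:boundary}, $\partial D_i$ hits every dirty side branch at $p_i$.

Let $p_j$ be the last vertex of the path that is an ancestor of $z$. Either $p_j=v$, or $p_j\in O$ and all branches at $p_j$ are clean. In both cases, $M$ hits all dirty side branches at $p_j$, and $z$ equals $p_j$ or lies in a clean side branch at $p_j$.

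We next describe an index $b>j$ and a set $Q^+$ of at most $k$ sites of $A\setminus\{s\}$ that contains $\partial D_i$ whenever $j<i<b$. If $|\partial(D_{j+1}\cup\dots\cup D_m)|<k$, let $Q^+$ be this set and let $b=m+1$. Otherwise, let $\ell>j$ be least with $|\partial(D_{j+1}\cup\dots\cup D_\ell)|\ge k$, and choose a $k$-set $Q^+$ with
\[
\partial(D_{j+1}\cup\dots\cup D_{\ell-1})\subseteq Q^+\subseteq\partial(D_{j+1}\cup\dots\cup D_\ell).
\]
By Lemma~\ref{lem:pierce}, some vertex of $\pi(Q^+)$ lies in a set $D_b$ with $j<b\le\ell$. Its index in $\pi(Q^+)$ determines $b$, since $p_b$ is its lowest ancestor on the path. Going towards the root in the same way, we describe an index $a$ with $-1\le a<j$ and a set $Q^-$ containing $\partial D_i$ whenever $a<i<j$.

Let $R$ consist of the vertices $p_i$ with $a<i<b$ and of their side branches that are not hit by $M\cup Q^-\cup Q^+$. These are exactly their clean side branches, so $z\in R\subseteq C$. We have sent $s$, five sets of at most $k$ sites, two of which have fewer than $k$, and three indices.
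\end{proof}

When the instance is not easy, any $k$ sites of $M$ designate the pivot. For a $k$-set $Q$ of sites other than $s$, call a vertex $x$ of $\widehat T$ \emph{$Q$-special} if, for each $y\in Q$, some branch at $x$ is hit by $y$ and by no other site of $Q$. This notion depends only on $\cV,s,P$, and $Q$.

\begin{lemma}\label{lem:special}
There are fewer than $k$ $Q$-special vertices. If $Q\subseteq M$, then $v$ is one of them.
\end{lemma}

\begin{proof}
The second assertion follows from the minimality of $M$. For the first, let $x$ be $Q$-special, with corresponding branches $F_y$, $y\in Q$. Then $x\notin W(Q)$, since $k\ge2$ and a site $y$ with $x\in W_y$ hits every branch at $x$. Hence,
\[
D_x=\{x\}\cup\bigcup_{y\in Q}(F_y\setminus W_y)
\]
is a subtree of $T$ with root $x$, contained in $\cell_{Q\cup\{s\}}(s)$. A highest vertex of $F_y\cap W_y$ lies in $\cell_{Q\cup\{s\}}(y)$ and has its parent in $D_x$. Thus, $D_x$ is adjacent to all $k$ of these cells.

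No $F_y$ contains a $Q$-special vertex, since it would then be hit by every site of $Q$. If two subtrees of a rooted tree meet, then one contains the root of the other. So the trees $D_x$ are pairwise disjoint, and $k$ of them would give a $K_{k,k}$ minor.
\end{proof}

\subsection*{Deleting the pivot}
Partition $V(H)\setminus\{v\}$ into \emph{parts}: the branches at $v$, and singletons. Each part is a subtree of $T$, and so lies in one component of $H-v$. If $y\in A\setminus\{s\}$, then $W_y$ avoids $v$, so it also lies in one component.

\begin{lemma}\label{lem:delete}
Each component $H'$ of $H-v$ carries a Voronoi system $\cV'$, depending only on $\cV,s,P,v$, and $H'$, whose sites are the $y\ne s$ with $\varnothing\ne W_y\subseteq V(H')$. Its cells $\cell'$ and trees $T'_y$ have the following properties, for every set $A'$ of its sites, every $y\in A'$, and every part $F$ meeting $\cell'_{A'}(y)$:
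\begin{enumerate}
\item[(a)] $\cell_{A'\cup\{s\}}(y)\subseteq\cell'_{A'}(y)$;
\item[(b)] if some site of $A'$ hits $F$, then $y$ hits $F$;
\item[(c)] if no site of $A'$ hits $F$, then $F\subseteq\cell'_{A'}(y)$ and $F$ is a subtree of $T'_y$.
\end{enumerate}
Here (a) holds even if $\cell'_{A'}(y)$ is not assumed to be non-empty, and ``hits'' refers to the sets $W_y$ of $\cV$.
\end{lemma}

\begin{proof}
Number the vertices of each part $1,2,\dots$ so that ancestors in $T$ come first. Contract the parts of $H'$, delete loops, keep parallel edges, and give the remaining edges distinct powers of two as lengths. Distinct paths starting at the same part then have distinct lengths. The \emph{route} of a site $y$ from a part $F$ is the shortest path from $F$ to a part hit by $y$. Let $\delta_y(F)$ be its length.

For $x\in F$, define a vertex $e_y(x)$ as follows. If $y$ hits $F$, then $e_y(x)=x$. Otherwise, $e_y(x)$ is the vertex of $H'$ at which the last edge of the route enters its last part. If $e_y(x)\in W_y$, set $q_y(x)=e_y(x)$ and $i_y(x)=0$. If not, let $q_y(x)$ be the first vertex of $W_y$ in the part of $e_y(x)$, and let $i_y(x)\ge1$ be its number. Order the sites at $x$ lexicographically by $(\delta_y(F),i_y(x))$. Sites with the same pair have the same vertex $q=q_y(x)$, and we order them by $<_q$. Call the resulting order $<'_x$.

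To build $T'_y$, start with the rooted tree $T_y$ restricted to $W_y$. For each part $F$ hit by $y$ and not contained in $W_y$, add the subtree $F\setminus W_y$ of $T$. Attach it by the edge joining the first vertex of $F\cap W_y$ to its $T$-parent. Finally, in order of increasing $\delta_y(F)$, add each part $F$ not hit by $y$, with its edges in $T$, and attach it by the first edge of its route. This gives a spanning tree of $H'$.

We check~\eqref{eq:V}. Let $p$ be the parent of $x$ in $T'_y$, let $F$ be the part of $x$, and suppose that $y'<'_p y$.

\smallskip\noindent\textbf{Case 1.} $x\in W_y$.
Then $p\in W_y$ is the parent of $x$ in $T_y$, and $y$ has the pair $(0,0)$ at both vertices. Thus, $y'<_p y$. By~\eqref{eq:V} for $\cV$, we get $y'<_x y<_x s$, whence $y'<'_x y$.

\smallskip\noindent\textbf{Case 2.} $x\notin W_y$ and $y$ hits $F$.
Let $q$ be the first vertex of $F\cap W_y$. Let $E$ be the set of sites $y''$ such that $W_{y''}$ contains a vertex of $F$ numbered before $q$, or $y''<_q y$. At every $x'\in F\setminus W_y$, the sites preceding $y$ in $<'_{x'}$ are exactly those of
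\[
E\cup\{y'':x'\in W_{y''}\}.
\]
The vertex $p$ follows $x$ on the path of $T$ from $x$ to $q$. If $p=q$, then $y'<_q y$, so $y'\in E$. Otherwise, $y'\in E$ or $p\in W_{y'}$. Suppose that $p\in W_{y'}$. If $p$ is the $T$-parent of $x$, then $x\in W_{y'}$. If not, then $p$ is a proper $T$-ancestor of $q$, so $y'\in E$. In all cases, $y'<'_x y$.

\smallskip\noindent\textbf{Case 3.} $y$ does not hit $F$.
The same sites precede $y$ at all vertices of $F$. So we may assume that $xp$ is the first edge of the route of $y$ from $F$. Let $\ell$ be its length and $F'$ the part of $p$. Then
\[
\delta_{y'}(F)\le\ell+\delta_{y'}(F')\le\ell+\delta_y(F')=\delta_y(F).
\]
If $\delta_{y'}(F)<\delta_y(F)$, we are done. Otherwise, $y$ and $y'$ have the same route from $F$, and it consists of $xp$ followed by their common route from $F'$. Thus, $e_y(x)=e_y(p)$ and $e_{y'}(x)=e_{y'}(p)$, and the two sites compare at $x$ as they do at $p$.

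\smallskip
For (a), the sites with the pair $(0,0)$ at $x$ are those with $x\in W_y$. They come first in $<'_x$, in the order $<_x$. Property (b) holds because $\delta_y(F)=0$ exactly when $y$ hits $F$. For (c), sites that do not hit $F$ are ordered in the same way at all vertices of $F$, and $T'_y$ contains the edges of $T$ inside $F$.
\end{proof}

\subsection*{The compressor $\alpha(X)$}
If $X^-=\varnothing$, send a special message. Otherwise, fix a ball $B_r(z)$ realizing $X$. We build instances $(\cV_i,A_i,z)$ on graphs $H_i$, starting with $H_1=G$, its metric system $\cV_1$, and $A_1=X^-$. The objects $s,C,v,O,P,M$ of stage $i$ receive the index $i$, its cells are denoted by $\cell^i$, and we set $O_0=\{z\}$. At stage $i$, apply the first possible rule.
\begin{itemize}
\item[(C1)] If the instance is easy, stop.
\item[(C2)] If $v_i\in O_{i-1}$, stop.
\item[(C3)] Let $H_{i+1}$ be the component of $H_i-v_i$ containing $z$, and let $A_{i+1}$ consist of the sites $y\in P_i\cup M_i$ with $W_y\subseteq V(H_{i+1})$. If $A_{i+1}=\varnothing$, stop.
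\item[(C4)] Let $\cV_{i+1}$ be the system on $H_{i+1}$ given by Lemma~\ref{lem:delete}, and go to stage $i+1$.
\end{itemize}
The sets $W_y$ with $y\in P_i\cup M_i$ are non-empty, so $A_{i+1}$ is a set of sites of $\cV_{i+1}$. In (C4), no site of $A_{i+1}$ hits the clean branch $O_i\ni z$. By Lemma~\ref{lem:delete}(c),
\begin{equation}\label{eq:object}
O_i\subseteq C_{i+1},\ \text{ and $O_i$ is a subtree of the tree of $s_{i+1}$ in $\cV_{i+1}$.}
\end{equation}
In particular, $z\in O_{i-1}$ at every stage, so $v_i\ne z$ in (C3) and (C4), and $O_i$ is defined. Since $A_{i+1}\cup\{s_i\}\subseteq A_i$, Lemma~\ref{lem:delete}(a) gives
\begin{equation}\label{eq:grow}
\cell^i_{A_i}(y)\subseteq\cell^{i+1}_{A_{i+1}}(y)\quad\text{for all }y\in A_{i+1}.
\end{equation}
The graphs $H_i$ shrink, so the process stops at some stage $n+1$, where $n\ge 0$.

\begin{lemma}\label{lem:nested}
For $1\le i<n$, we have $P_i\subseteq P_{i+1}\cup\{s_{i+1}\}$ and $M_{i+1}\subseteq M_i$. Moreover, $n\le k$.
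\end{lemma}

\begin{proof}
Rule (C2) does not apply at stage $i+1$, so $v_{i+1}\notin O_i$. By~\eqref{eq:object}, the root of the subtree $O_i$ is an ancestor of $z$ strictly below $v_{i+1}$. Hence, $O_i\subseteq O_{i+1}$. If $y\in P_i$, then $\cell^i_{A_i}(y)\subseteq W_y$ is adjacent to $O_i$, so $y\in A_{i+1}$. By~\eqref{eq:grow}, either $y=s_{i+1}$ or $y\in P_{i+1}$. It follows that
\[
M_{i+1}\subseteq (P_i\cup M_i)\setminus(P_{i+1}\cup\{s_{i+1}\})\subseteq M_i.
\]

Suppose that $n\ge1$, and let $Q\subseteq M_n$ have size $k$. Let $y\in Q$ and $i<n$. Then $y\in M_i\cap A_{i+1}$. By the minimality of $M_i$, some branch $F$ at $v_i$ is hit by $y$ and by no other site of $P_i\cup M_i$. This branch lies in $H_{i+1}$, since it meets $W_y$. By Lemma~\ref{lem:delete}(b) and~\eqref{eq:grow},
\[
F\subseteq\cell^{i+1}_{A_{i+1}}(y)\subseteq\cell^n_{A_n}(y).
\]
Thus, each of the distinct vertices $v_1,\dots,v_{n-1}$ lies outside $H_n$ and is adjacent to all $k$ cells $\cell^n_{A_n}(y)$, $y\in Q$. As $G$ has no $K_{k,k}$ minor, $n-1<k$.
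\end{proof}

The message has two components. The first, present if $n\ge1$, contains one $k$-set $Q\subseteq M_n$. For each $i\le n$, it also contains $s_i$, $P_i$, and the index of $v_i$ among the $Q$-special vertices of stage $i$. This index exists by Lemma~\ref{lem:special}, because $Q\subseteq M_i$. By Lemma~\ref{lem:nested}, all these sites belong to $Q\cup P_n\cup\{s_1,\dots,s_n\}$, a set of size at most $3k$. For each site $y$, the indices $i\le n$ with $y\in P_i$ form an interval: $y$ can leave only by becoming some $s_i$, after which it is in no later $A_j$. So the first component costs $O(k\log k)$ bits.

The second component describes $s_{n+1}$ and a solution $R_{n+1}$ of the last instance. It uses at most $5k$ sites and $O(k)$ bits, and depends on the stopping rule.
\begin{itemize}
\item For (C1), use Lemma~\ref{lem:easy}.
\item For (C2), send $s_{n+1}$, $P_{n+1}$, and $k$ sites of $M_{n+1}$, and designate $v_{n+1}$ by Lemma~\ref{lem:special}. Take $R_{n+1}=O_n$, which is a solution by~\eqref{eq:object} if $n\ge1$. It is then the branch at $v_n$ containing $v_{n+1}$. If $n=0$, it is $\{v_1\}=\{z\}$.
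\item For (C3), designate $v_{n+1}$ in the same way. List the components of $H_{n+1}-v_{n+1}$ in a fixed order, and call a component \emph{occupied} if it contains $W_y$ for some $y\in M_{n+1}$. The component of $z$ is not occupied. Designate the nearest occupied component on each side of it, if there is one, by such a site $y$. Let $R_{n+1}$ be the union of the branches at $v_{n+1}$ in the components strictly between these two. These branches are not hit by $M_{n+1}$, so they are clean, and $O_{n+1}\ni z$ is one of them.
\end{itemize}

\subsection*{The reconstructor $\beta(Y)$}
If $X^-=\varnothing$, return $V$. Otherwise, perform the following steps.
\begin{itemize}
\item[(R1)] For $i=1,\dots,n$, compute $v_i$ and its branches from $\cV_i,s_i,P_i,Q$, and the index. The graph $H_{i+1}$ is the component of $H_i-v_i$ containing $W_{s_{i+1}}$. Compute $\cV_{i+1}$.
\item[(R2)] Compute $R_{n+1}$ from the second component.
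\item[(R3)] For $i=n,\dots,1$, let $R_i$ be the union of the branches at $v_i$ that meet $R_{i+1}$ and are not hit by $s_{i+1}$, in the sense of stage $i$.
\item[(R4)] Return $\{x\in V: d(c,x)<d(c,s_1)\text{ for some }c\in R_1\}$.
\end{itemize}

\begin{theorem}\label{thm:minor}
For every $t\ge3$ and every $K_t$-minor-free graph $G$, the pair $(\alpha,\beta)$ is an $(8(t-1),O(t\log t))$-LSCS for $\B(G)$. In particular, $\B(G)$ has an LSCS of size $O(t)$ and one of total size $O(t\log t)$.
\end{theorem}

\begin{proof}
The message contains at most $3k+5k$ vertices of $X^-$ and $O(k\log k)$ bits. We show by descending induction that $z\in R_i\subseteq C_i$. This holds for $i=n+1$.

Let $F$ be a branch included in $R_i$. It meets $R_{i+1}\subseteq\cell^{i+1}_{A_{i+1}}(s_{i+1})$ and is not hit by $s_{i+1}$. By Lemma~\ref{lem:delete}(b), no site of $A_{i+1}$ hits $F$. For $y\in M_i\setminus A_{i+1}$, the set $W_y$ lies outside $H_{i+1}$, so $y$ does not hit $F$ either. Thus, $M_i$ does not hit $F$, and $F$ is clean. The clean branch $O_i$ contains $z\in R_{i+1}$, so it is included in $R_i$. This completes the induction.

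Consequently, $s_1$ is a nearest vertex of $X^-$ to every $c\in R_1$, and the returned set avoids $X^-$. Since $z\in R_1$ and $r<d(z,s_1)$, it contains $B_r(z)\supseteq X^+$.
\end{proof}

\begin{example}\label{ex:lower}
Let $t\ge4$ and $w=t-3$. Take vertices $h_1,\dots,h_w$, and attach to each a pendant path with $m$ new vertices. For each $a\in\{0,\dots,m\}^w$, add a vertex $c_a$ joined to every $h_i$ by a new path of length $2m-a_i$. Deleting the $h_i$ leaves a forest, so this graph has no $K_t$ minor. The ball $B_{2m}(c_a)$ contains exactly $a_i$ new vertices of the $i$th pendant path. Thus, there are $(m+1)^w$ traces on $wm$ vertices. For a fixed bound on the side information, only $O(m^{w-1})$ messages keep fewer than $w$ of these vertices. So, for large $m$, at least $t-3$ vertices must be kept.
\end{example}

\subsection{Proper LSCS of polynomial size}

Here we use only the bounds on the primal and dual VC-dimensions. Let $\cC\subseteq2^V$ have VC-dimension at most $d$ and dual VC-dimension at most $d^*$, where $d,d^*\ge1$. We view concepts as maps $V\to\{\pm1\}$.

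We follow the plan of Chernikov~\cite{Che}. The sample is used to designate points that may lie outside it, and restricting the labels of these points simplifies the class. He measures progress by shattered sets, whose witnesses have exponential size. We count traces instead, as was done for teaching in~\cite{HWLW}, and we average over witnesses. We need the following form of~\cite[Lemma~3.2]{Che}.

\begin{lemma}[Chernikov]\label{lem:che}
Let $\varnothing\ne\cZ\subseteq\cC$ and let $h$ be a partial map $V\to\{\pm1\}$. To each set $S_0$ of at most four points, one can associate $2^{O(d)}$ \emph{test concepts} in $\cZ$ and $2^{O(d)}$ \emph{test points} in the domain of $h$, so that the following holds. If $U$ is contained in the domain of $h$ and $a\in\cZ$ agrees with $h$ on $U$, then, for some $S_0\subseteq U$, either a test concept agrees with $a$ on $U$, or a test point $y$ has $h(y)\ne a(y)$.
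\end{lemma}

Fix a sample $X$ and a concept $a$ realizing it. For $a\in\cZ\subseteq\cC$, set
\[
\Phi(\cZ)=\max_{S\subseteq\uX}\ (2/3)^{|S|}\,\bigl|\cZ|_S\bigr|.
\]
Call $S\subseteq\uX$ \emph{active} if its term is at least $0.99\,\Phi(\cZ)$. By the Sauer--Shelah lemma,
\[
\bigl|\cZ|_S\bigr|\le\sum_{i\le d}\binom{|S|}{i}\le4^d(5/4)^{|S|}.
\]
Hence, $1\le\Phi(\cZ)\le4^d$, and active sets have size at most $8d$.

Let $u$ be a sufficiently large absolute constant times $d^*$. Write $\cZ_{y,e}=\{c\in\cZ:c(y)=e\}$. For a tuple $(S_1,\dots,S_u)$ of sets, put
\[
p(y,e)=\frac1u\sum_{j=1}^u\frac{\bigl|\cZ_{y,e}|_{S_j}\bigr|}{\bigl|\cZ|_{S_j}\bigr|}.
\]
Define $h(y)=e$ if $p(y,e)\ge4/5>p(y,-e)$, and leave $h(y)$ undefined if there is no such $e$. A point or concept is \emph{available} if it is a test point or test concept for such an $h$, with all $S_j$ active and $S_0\subseteq\uX$. The points of $\uX$ are also available. Given $\cZ$, an available object is determined by $S_0,S_1,\dots,S_u$ and an index of $O(d)$ bits, and thus by $O(dd^*)$ vertices of the sample together with side information.

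\begin{lemma}\label{lem:descent}
Either an available concept realizes $X$, or there is a set $F$ of $O(d)$ available points such that $\cZ'=\{c\in\cZ:c|_F=a|_F\}$ satisfies $\Phi(\cZ')\le0.99\,\Phi(\cZ)$.
\end{lemma}

\begin{proof}
Consider the following finite zero-sum game. The minimizing player chooses an active set $S$ and a \emph{witness}, that is, one concept of $\cZ$ for each trace in $\cZ|_S$. The maximizing player chooses an available point $y$. The payoff is the fraction of the concepts of the witness that disagree with $a$ at $y$.

\smallskip\noindent\textbf{Case 1.} The value is at most $1/10$.
Draw $u$ pairs (set, witness) independently from an optimal strategy, and then draw one concept uniformly from each witness. Apply the uniform convergence theorem~\cite{VC} to the dual class. For our choice of $u$, it shows that the expected maximum, over available $y$, of the fraction of drawn concepts that err at $y$ is at most $1/5$. By Jensen's inequality, some choice of the $u$ pairs has average payoff at most $1/5$ at every available $y$. For its sets $S_1,\dots,S_u$, we get $p(y,a(y))\ge4/5$ at every available $y$. Therefore, $h$ agrees with $a$ at every available point where it is defined.

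For $y\in\uX$ and an active set $S$, we have
\[
\bigl|\cZ_{y,+1}|_S\bigr|+\bigl|\cZ_{y,-1}|_S\bigr|
=\bigl|\cZ|_{S\cup\{y\}}\bigr|
\le(3/2)^{|S|+1}\Phi(\cZ)<\tfrac85\bigl|\cZ|_S\bigr|.
\]
Thus, $p(y,-a(y))<4/5$, and $h$ is defined on all of $\uX$. Apply Lemma~\ref{lem:che} with $U=\uX$. Its second outcome is excluded, so an available concept realizes $X$.

\smallskip\noindent\textbf{Case 2.} The value exceeds $1/10$.
Let $\nu$ be an optimal distribution on the available points. The sets on which concepts disagree with $a$ form a family of VC-dimension at most $d$. By the $\varepsilon$-net theorem~\cite{HW}, there is a set $F$ of $O(d)$ available points such that every concept of $\cZ'$ disagrees with $a$ on a set of $\nu$-measure at most $1/20$. For an active set $S$, choose a witness that uses concepts of $\cZ'$ whenever possible. Its expected payoff gives
\[
\frac1{10}\le\frac1{20}+1-\frac{\bigl|\cZ'|_S\bigr|}{\bigl|\cZ|_S\bigr|}.
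\]
So the term of every active set is multiplied by at most $0.95$. The other terms were already below $0.99\,\Phi(\cZ)$ and do not increase.
\end{proof}

\subsection*{The compressor $\alpha(X)$ and the reconstructor $\beta(Y)$}
Starting with $\cZ=\cC$, the compressor applies Lemma~\ref{lem:descent} repeatedly. In the second outcome, it records the descriptions of the points of $F$ and their labels under $a$, and replaces $\cZ$ by $\cZ'$. In the first outcome, it records the description of the available concept and stops. The reconstructor follows the same restrictions and returns this concept. It does not need to know $\Phi$ or which sets are active.

\begin{theorem}\label{thm:proper}
Every finite class of VC-dimension at most $d$ and dual VC-dimension at most $d^*$, with $d,d^*\ge1$, has a proper $(N,O(N\log N))$-LSCS with $N=O(d^3d^*)$. In particular, every non-empty family of balls of a $K_t$-minor-free graph has a proper LSCS of size $O(t^4)$ and one of total size $O(t^4\log t)$.
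\end{theorem}

\begin{proof}
The concept $a$ remains in $\cZ$ throughout. Since $1\le\Phi\le4^d$, there are $O(d)$ rounds. Each describes $O(d)$ objects, and each description lists $O(dd^*)$ vertices of the sample. Pointers to these vertices, the indices, and the labels take $O(N\log N)$ bits in total. The returned concept belongs to $\cC$ and realizes $X$. For families of balls, $d,d^*\le t-1$ by~\cite{BT,BDF}.
\end{proof}

\section{Perspectives}

The main remaining question is whether the balls of $K_t$-minor-free graphs have proper schemes of size $O(t)$. The set returned in Theorem~\ref{thm:minor} contains a ball realizing $X$ and avoids $X^-$, so it disposes of the negative vertices. What is missing is a way to select, among the balls inside this set, one that contains $X^+$. Theorem~\ref{thm:width} does this with small separators and Theorem~\ref{thm:planar} uses a circular order, but we know no common generalization of linear size.

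A second question is whether the side information in Theorem~\ref{thm:minor} can be reduced to $O(t)$ bits. The logarithmic factor comes from recording the sequence of deletions. Finally, we do not know whether the exponent of $d$ in Theorem~\ref{thm:proper} can be lowered.

\end{document}
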